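\documentclass{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{constraint}[theorem]{Constraint}

\newcommand{\SASp}{\mbox{SAS$^+$}}
\newcommand{\src}{\mathit{src}}
\newcommand{\Lck}{\mathit{Locked}}
\newcommand{\Rdy}{\mathit{Ready}}
\newcommand{\eend}{\mathit{end}}
\newcommand{\ins}[1]{\textbf{#1}}

\title{Post-Unique Planning is PSPACE-Complete:\\ A Proof by Abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of planning in post-unique domains, i.e., those in which every fact has at most one achieving action. Six classes of such domains were left unresolved in B\"ackstr\"om and Nebel's 1995 classification of \SASp\ planning. We show that plan existence is PSPACE-complete in all six, which completes the classification. Hardness holds even if all variables are binary and every action changes one variable and tests at most two others. The proof refines the step of a monotone Boolean network into a post-unique program, and treats the planner's deviations from this program as reactions to an abstract nondeterministic action. The same refinement shows that strong and strong cyclic planning are EXPTIME-complete in post-unique domains. The bound of two tested variables is sharp: with one, shortest plans have at most cubic length and plan existence is NP-complete.
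\end{abstract}

\section{Introduction}

Syntactic restrictions on actions have long been used to locate the sources of difficulty in planning, for example, by bounding the numbers of preconditions and effects \cite{Byl94} or by constraining how variables may change and depend on each other \cite{JB98,JJL14}.

A standard classification of this kind is due to B\"ackstr\"om and Nebel \cite{BN95} (BN95), building on \cite{BK91}. It considers all sixteen combinations of four restrictions on \SASp\ instances: post-uniqueness (P), unariness (U), binariness (B), and single-valuedness (S). For ten combinations, the complexity is known. The other six are P, PU, PB, PS, PUB, and PBS. There, shortest plans can be exponentially long and bounded plan existence is NP-hard, but the upper bound is PSPACE. The same gap appears twenty years later in \cite{BJOS15}, and to our knowledge no lower bound beyond NP-hardness has been obtained for any of these classes.

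The obstacle is the absence of disjunction. The usual simulations of a machine use several actions to write the same value, one for each reason for writing it. In a post-unique domain, a value has a single achiever, whose precondition is a conjunction. Moreover, we cannot force the planner to complete an update by testing that ``the new value is 0 or 1'', since this test is itself a disjunction.

In a different context, Banihashemi, De Giacomo, and Lesp\'erance \cite{BDL23} (BDL23) gave an account of abstraction for nondeterministic action theories. They split an abstract action into an \emph{agent action} and an \emph{environment reaction}, and implement it by a concrete program. The program need not have a single outcome. What matters is that each of its executions is explained by some reaction, and that the agent can run it to completion. Abstract strategies can then be refined into concrete ones.

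In this paper, we prove lower bounds and present them in similar terms. Our abstract action is one step of a monotone Boolean network. We implement it by a program in which every register has one fixed conjunctive source, and which computes a disjunction by sending the two disjuncts through that source at different times. The planner can deviate from the program in many ways. We show that each deviation is explained by a reaction that \emph{loses} some true bits, which by monotonicity never helps.

It follows that plan existence is PSPACE-complete for PUB, with at most two prevail conditions per action, and hence for all six unresolved classes. Adding one nondeterministic action makes strong and strong cyclic planning EXPTIME-complete. Finally, we show that PUB planning with one prevail condition per action is NP-complete. This includes the post-unique case of the conjecture that one precondition and one effect admit short plans \cite{EFGJN26}.

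\section{Preliminaries}\label{sec:prelim}

\paragraph{Planning Instances.}
An instance has finitely many variables with finite domains. A \emph{literal} assigns a value to one variable, and a \emph{state} assigns a value to each. An action has a \emph{precondition} and one or more \emph{outcomes}, all of which are consistent sets of literals. It is applicable when its precondition holds, and applying it makes the literals of one outcome true. Its \emph{prevail conditions} are the literals of its precondition whose variables occur in none of its outcomes. An instance also has an initial state and a goal, which is a set of literals.

In an \SASp\ instance, every action is \emph{deterministic}, i.e., has one outcome. \emph{Plan existence} asks whether some action sequence leads from the initial state to a goal state. \emph{Bounded plan existence} adds a bound on its length, written in binary. Both problems are in PSPACE \cite{BN95}.

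In the fully observable nondeterministic (FOND) case, a \emph{policy} maps each finite execution to an applicable action or stops. It is a \emph{strong plan} if all its maximal executions reach the goal. It is a \emph{strong cyclic plan} if each of its finite executions has reached the goal or can be extended under the policy to reach it \cite{CPRT03}. Both existence problems are in EXPTIME, as they can be solved in time polynomial in the size of the state graph.

\paragraph{Restrictions.}
Following (BN95), an instance is
\begin{itemize}
\item \emph{post-unique} (P) if each literal occurs in the outcomes of at most one action;
\item \emph{unary} (U) if each outcome consists of one literal;
\item \emph{binary} (B) if each variable is Boolean;
\item \emph{single-valued} (S) if any two prevail conditions on the same variable require the same value.
\end{itemize}
In a deterministic PUB instance, we may assume that the action achieving a literal $\ell$ has $\neg\ell$ in its precondition. The action is then specified by its set of prevail conditions, which we call the \emph{guard} of $\ell$. We say that it \emph{sets} $v$ if $\ell=v$ and \emph{resets} $v$ if $\ell=\neg v$.

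\paragraph{Monotone Networks.}
A \emph{network} $H$ has a finite set $N$ of nodes, an initial state $X_0\subseteq N$, and a goal node $g\in N$. Each node $i$ has two nonempty sets $A_i,B_i\subseteq N\cup I$, where $I=\{\alpha_0,\alpha_1,\beta_0,\beta_1\}$ is a set of \emph{inputs}. In state $X\subseteq N$, the agent chooses a bit $c$, then the environment chooses a bit $e$, and the next state is
\[
f(X,c,e)=\{\,i\in N \mid A_i\subseteq X\cup\{\alpha_c,\beta_e\}\ \text{ or }\ B_i\subseteq X\cup\{\alpha_c,\beta_e\}\,\}.
\]
Note that $f$ is monotone in $X$. The network is \emph{closed} if no $A_i$ or $B_i$ contains an input. In that case $c$ and $e$ play no role, and references to them below are to be ignored.

The agent \emph{wins} $H$ if it can force a state containing $g$. The environment \emph{wins outright} if it can force, while avoiding such states, a state from which none of them is reachable. The following is obtained by the standard dual-rail encoding of circuits (cf.\ \cite{Gol77,GMST16}):\footnote{All proofs are given in the appendix.}

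\begin{lemma}\label{lem:net}
(i) Deciding whether the agent wins a closed network is PSPACE-hard.
(ii) For every language in EXPTIME, there is a polynomial-time map from words to networks such that the agent wins if the word is in the language, and the environment wins outright if it is not.
\end{lemma}

\paragraph{Example.}
Our running example is the closed network with $N=\{1,2\}$, $A_1=\{1\}$, $B_1=\{2\}$, and $A_2=B_2=\{1,2\}$. Node 1 computes the disjunction of the two nodes and node 2 their conjunction. With $X_0=\{2\}$ and $g=1$, the goal is reached in one step. A direct encoding would give node 1 two achievers, one for $A_1$ and one for $B_1$.

\section{Abstraction in Post-Unique Domains}\label{sec:abs}

We take a network $H$ as the high-level domain and a binary planning instance $L$ as the low-level one. We first say what it means for $L$ to refine $H$, and then build a post-unique refinement.

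\paragraph{Refinement Mapping.}
The high-level agent action is the choice of $c$. We take a reaction to be a pair $(e,D)$, where $D\subseteq N$ is a set of \emph{lost} nodes, and let it lead from $X$ to $f(X,c,e)\setminus D$. The component $D$ accounts for the low-level behavior that our construction does not control.

\begin{definition}[Refinement Mapping]
A \emph{refinement mapping} $m$ from $H$ to $L$ specifies a variable $x_i$ of $L$ for each $i\in N$, an action $\eend$, and two sets of states $\Rdy\subseteq\Lck$. If $H$ is closed, $L$ must be deterministic. Otherwise, $m$ also specifies a variable $p$, and $L$ must have exactly one nondeterministic action, with two outcomes numbered $0$ and $1$. For a state $s$, we write $m(s)=\{i\in N\mid x_i \text{ is true in } s\}$.
\end{definition}

A \emph{round} is an execution whose last action, and no other, is $\eend$. If a round contains one nondeterministic step, then its \emph{choices} are the value $c$ of $p$ at that step and the number $e$ of the outcome. We impose two constraints, adapted from those of (BDL23). The first says that every round is explained by a reaction.

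\begin{constraint}[Proper Mapping]\label{c:proper}
For every $s\in\Lck$:
\begin{enumerate}
\item[(a)] if $H$ is not closed, then every round from $s$ has exactly one nondeterministic step, and every execution from $s$ without $\eend$ has at most one;
\item[(b)] every round from $s$ with choices $c,e$ ends in some $s'\in\Lck$ with $m(s')\subseteq f(m(s),c,e)$;
\item[(c)] if a possibly empty execution from $s$ without $\eend$ ends in a goal state, then $g\in m(s)$.
\end{enumerate}
\end{constraint}

The second says that the agent can always complete a round with $D=\emptyset$.

\begin{constraint}[Lossless Execution]\label{c:exec}
The initial state $s_0$ is in $\Rdy$, and $m(s_0)=X_0$. Moreover, for every $s\in\Rdy$:
\begin{enumerate}
\item[(a)] for each $c$, some policy is guaranteed to complete a round from $s$ and to end it in some $s'\in\Rdy$ with $m(s')=f(m(s),c,e)$, where $e$ is the environment's choice in that round;
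\item[(b)] if $g\in m(s)$, then $s$ is a goal state.
\end{enumerate}
\end{constraint}

Unlike in (BDL23), the two levels need not be bisimilar, since a locked state may have lost auxiliary bits that are needed later. Monotonicity makes up for this, and we obtain a transfer of plans in both directions:

\begin{theorem}\label{thm:transfer}
Suppose that $m$ satisfies Constraints \ref{c:proper} and \ref{c:exec}. Then $L$ has a strong plan if and only if the agent wins $H$. If the environment wins $H$ outright, then $L$ has no strong cyclic plan.
\end{theorem}

\paragraph{Register Programs.}
We implement a step of $H$ by a program over Boolean \emph{registers}. Each register $r$ has one fixed set $\src(r)$ of \emph{sources}. There are two basic instructions:
\[
\ins{clear}\ r:\quad r:=0,
\qquad\qquad
\ins{load}\ r:\quad r:=r\lor\textstyle\bigwedge\src(r).
\]
We write \ins{copy} $r$ for \ins{clear} $r$; \ins{load} $r$. We use five \emph{banks} $x,a,b,y,z$, each with one register for every $i\in N$. Their sources are:
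\[
\begin{array}{c}
\src(a_i)=\{x_j\mid j\in A_i\},\qquad \src(b_i)=\{x_j\mid j\in B_i\},\\[0.7ex]
\src(y_i)=\{a_i,b_i\},\qquad \src(z_i)=\{y_i\},\qquad \src(x_i)=\{z_i\}.
\end{array}
\]
An instruction applied to a bank stands for that instruction applied to each of its registers in turn. The \emph{content} of a bank is the set of indices of its true registers.

The program $\delta_H$ is given in Table \ref{tab:prog}. It is meant to start in a \emph{charged} state, i.e., one in which all registers outside bank $x$ are true. The register $y_i$ only ever reads $a_i\land b_i$. But $b_i$ is true in line 2 and $a_i$ is true in line 6, so $y_i$ collects the two disjuncts one after the other. The remaining lines circulate the constant 1 through the same banks as the data, so that the final state is charged again. This resembles precharging in dynamic circuits \cite{KLL82}, except that here the charge must arrive through each register's only source.

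\begin{table}[t]
\centering
\begin{tabular}{rlccccc}
\toprule
line & instruction & $x$ & $a$ & $b$ & $y$ & $z$\\
\midrule
 & & $X$ & $N$ & $N$ & $N$ & $N$\\
1 & \ins{copy} $a$ & $X$ & $\hat A$ & $N$ & $N$ & $N$\\
2 & \ins{copy} $y$ & $X$ & $\hat A$ & $N$ & $\hat A$ & $N$\\
3 & \ins{copy} $b$ & $X$ & $\hat A$ & $\hat B$ & $\hat A$ & $N$\\
4 & \ins{load} $x$ & $N$ & $\hat A$ & $\hat B$ & $\hat A$ & $N$\\
5 & \ins{load} $a$ & $N$ & $N$ & $\hat B$ & $\hat A$ & $N$\\
6 & \ins{load} $y$ & $N$ & $N$ & $\hat B$ & $F$ & $N$\\
7 & \ins{copy} $z$ & $N$ & $N$ & $\hat B$ & $F$ & $F$\\
8 & \ins{load} $b$ & $N$ & $N$ & $N$ & $F$ & $F$\\
9 & \ins{copy} $x$ & $F$ & $N$ & $N$ & $F$ & $F$\\
10 & \ins{load} $y$ & $F$ & $N$ & $N$ & $N$ & $F$\\
11 & \ins{load} $z$ & $F$ & $N$ & $N$ & $N$ & $N$\\
\bottomrule
\end{tabular}
\caption{The program $\delta_H$ and the contents of the banks after each line. Here $\hat A=\{i\mid A_i\subseteq X\cup\{\alpha_c,\beta_e\}\}$, $\hat B$ is defined likewise, and $F=\hat A\cup\hat B=f(X,c,e)$.}
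\label{tab:prog}
\end{table}

If $H$ is not closed, we add a bit $p$, which is not a register, and four \emph{input registers} $x_j$ for $j\in I$, which belong to no bank. We let
\[
\src(x_{\alpha_0})=\{\neg p\},\qquad \src(x_{\alpha_1})=\{p\},\qquad \src(x_{\beta_0})=\src(x_{\beta_1})=\emptyset.
\]
We also add two instructions. In \ins{choose}, the agent gives $p$ any value. In \ins{toss}, the environment picks $e$ and the register $x_{\beta_{1-e}}$ becomes false. Before line 1, we insert
\[
\ins{choose};\ \ins{copy}\ x_{\alpha_0};\ \ins{copy}\ x_{\alpha_1};\ \ins{toss}.
\]
Between lines 3 and 4, we insert a second \ins{choose}, followed by a \ins{load} of each input register.

In a \emph{lossy} execution of an instruction, any set of registers may additionally become false after it. We have:

\begin{proposition}\label{prop:prog}
Suppose that bank $x$ has content $X$, that the first \ins{choose} gives $p$ the value $c$, and that \ins{toss} picks $e$.
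\begin{enumerate}
\item If the start state is charged and the second \ins{choose} gives $p$ the value $1-c$, then the lossless run of $\delta_H$ ends in a charged state in which bank $x$ has content $f(X,c,e)$.
\item Every lossy run of $\delta_H$, from a charged state or not, ends with the content of bank $x$ included in $f(X,c,e)$.
\end{enumerate}
\end{proposition}

\paragraph{Example Cont.}
From $X=\{2\}$, we get $\hat A=\emptyset$ and $\hat B=\{1\}$. Thus $y_1$ is false after line 2 and becomes true in line 6. If $a_1$ is lost after line 5, then $y_1$ stays false, and the run is explained by the reaction with $D=\{1\}$.

\paragraph{The Low-Level Instance.}
We now turn $\delta_H$, repeated forever, into a planning instance $L_H$. A register is loaded at several places in $\delta_H$, but its single guard cannot list these places as alternatives. We therefore express ``at one of these places'' as ``in none of the gaps between them''.

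Number the individual instructions of $\delta_H$ cyclically. We say that \ins{load} $r$ \emph{opens} $r$ and that \ins{choose} \emph{opens} $p$. Every register is opened at least once. The variables of $L_H$ are the registers, $p$ if present, and the following.

\begin{itemize}
\item \emph{Clock bits} $k_1,\dots,k_M$, which form a twisted ring (Johnson) counter. The guards of $k_1$ and $\neg k_1$ contain $\neg k_M$ and $k_M$ respectively. For $j>1$, those of $k_j$ and $\neg k_j$ contain $k_{j-1}$ and $\neg k_{j-1}$ respectively. We call these $2M$ actions \emph{ticks}. Starting from all zeros, they can occur only in one cyclic order, first setting $k_1,\dots,k_M$ and then resetting them. Each of the $2M$ clock values is identified by two literals: those of the two adjacent bits that differ, or those of $k_1$ and $k_M$ if all bits agree. Each instruction is given a \emph{block} of consecutive ticks, described below. The first block starts at all zeros.

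\item A \emph{permission bit} $q_t$ for each opening instruction $t$. The guard of $q_t$ consists of the two literals that identify the clock value at which block $t$ starts.

\item \emph{Helpers} $h_{v,1},\dots,h_{v,d}$ for each variable $v$ that is opened. Let $\ell_1,\dots,\ell_d$ list first the permission bits of all instructions that open $v$, and then $\src(v)$, where $\src(p)=\emptyset$. The guard of $h_{v,1}$ is $\{\ell_1\}$, and that of $h_{v,j}$ is $\{h_{v,j-1},\ell_j\}$ for $j>1$. The guard of $v$ is $\{h_{v,d}\}$. For $v=p$, this is also the guard of $\neg p$.
\end{itemize}
Permission bits, helpers, and all registers other than $x_{\beta_0},x_{\beta_1}$ can be reset with an empty guard.

A tick \emph{tests} a variable $u$ if $\neg u$ is added to its guard. The blocks are as follows.
\begin{itemize}
\item The block of \ins{clear} $r$ is a tick that tests $r$.
\item Suppose that $t$ opens $v$, and let $t'$ be the next instruction after $t$ that opens $v$ (possibly $t'=t$). The ticks of block $t$ test $q_{t'},h_{v,1},\dots,h_{v,d}$, one each and in this order.
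\item The block of \ins{toss} is a tick with two outcomes. Outcome $e$ advances the clock and makes $x_{\beta_{1-e}}$ false.
\end{itemize}
If the total number of ticks is odd, we append a tick without a test to the last block. This determines $M$.

Clearly, $L_H$ is binary and post-unique, and every action has at most two prevail conditions. All actions except the tick of \ins{toss} are deterministic and unary.

For an instruction $t$ and an opened variable $v$, the \emph{lock} of $v$ at $t$ is the permission bit of the first instruction from $t$ on, including $t$, that opens $v$. A state is \emph{locked at $t$} if the clock is at the start of block $t$ and, for every opened $v$ with lock $\ell_j$, all of $\ell_j,h_{v,j},\dots,h_{v,d}$ are false. It is \emph{armed at $t$} if, in addition, all permission bits that are not locks at $t$ are true.

\begin{proposition}\label{prop:block}
Let $s$ be locked at $t$.
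\begin{enumerate}
\item In any execution from $s$, up to and including the last tick of block $t$, a register can be set, or $p$ changed, only if $t$ opens it. The state just after that tick is locked at $t+1$, and its registers and $p$ result from a lossy execution of instruction $t$.
\item If $s$ is armed at $t$, then the agent can complete the block so as to execute $t$ without loss and reach a state armed at $t+1$. For \ins{choose}, it can obtain either value of $p$.
\end{enumerate}
\end{proposition}

\paragraph{Example Cont.}
The register $y_1$ is opened in lines 2, 6, and 10. Its five helpers read the three corresponding permission bits, then $a_1$, and then $b_1$. To finish the load in line 2, the planner must give up the permission for line 6, and it cannot regain it before reaching that line. In between, $y_1$ cannot be set.

\medskip
We complete the construction as follows. Let $\eend$ be the last tick of the last block. Let $\Lck$ be the set of states locked at the first instruction, and let $\Rdy$ consist of those that are also armed and charged. The initial state is the state in $\Rdy$ in which bank $x$ has content $X_0$ and all helpers and $p$ are false. The goal is that $x_g$ is true and all clock bits are false.

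\begin{theorem}\label{thm:refine}
The instance $L_H$ is computable from $H$ in polynomial time, and the above mapping satisfies Constraints \ref{c:proper} and \ref{c:exec}.
\end{theorem}

\section{Results about Plan Existence}

If $H$ is closed, then $L_H$ is a deterministic PUB instance, and its strong plans are ordinary plans. This gives our main result:

\begin{theorem}\label{thm:main}
Plan existence and bounded plan existence are PSPACE-complete for PUB instances. This holds even if every action has at most two prevail conditions and the goal is a complete state.
\end{theorem}

Negative prevail conditions can be removed in the usual way, by maintaining the complement of each variable. This gives up unariness but preserves post-uniqueness. Thus we have:

\begin{corollary}\label{cor:six}
Plan existence and bounded plan existence are PSPACE-complete for each of the classes P, PU, PB, PS, PUB, and PBS.
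\end{corollary}

Table \ref{tab:map} shows the resulting classification. Plan existence is polynomial when both U and S are imposed, and is PSPACE-complete in all other cases. In particular, adding P never changes its complexity in this table.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
restrictions & plan existence & bounded version & source\\
\midrule
PUS, PUBS & polynomial & polynomial & \cite{BK91,BN95}\\
US, UBS & polynomial & NP-complete & \cite{BN95}\\
none, U, B, S, UB, BS & PSPACE-c. & PSPACE-c. & \cite{Byl94,BN95}\\
P, PU, PB, PS, PUB, PBS & PSPACE-c. & PSPACE-c. & Cor.~\ref{cor:six}\\
\bottomrule
\end{tabular}
\caption{The completed classification of \SASp\ planning.}
\label{tab:map}
\end{table}

\section{Results about Strategic Reasoning}

FOND planning is EXPTIME-complete in general \cite{Rin04}. In a post-unique domain, the agent never has a choice of how to achieve a literal, so one might expect strategies to be easier to find. However, our mapping keeps the agent's bit $c$ separate from the environment's bit $e$, and preserves the order in which they are chosen. Applying it to networks with inputs, we get:

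\begin{theorem}\label{thm:fond}
Strong plan existence and strong cyclic plan existence are EXPTIME-complete for binary post-unique instances. This holds even if every action has at most two prevail conditions, and all actions are deterministic and unary except for one, which has two outcomes of two literals each.
\end{theorem}

\section{Actions with One Prevail Condition}

We now return to deterministic instances, and ask whether Theorem \ref{thm:main} needs two prevail conditions. With none, the variables of a PUB instance are independent and planning is trivial. With one, we obtain the post-unique instances of STRIPS with one precondition and one effect. Plans for that fragment of STRIPS are conjectured to have polynomial length \cite{EFGJN26}. We prove this under post-uniqueness:

\begin{theorem}\label{thm:short}
If a PUB instance with $n$ variables and at most one prevail condition per action has a plan, then it has one of length at most $30n^3$.
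\end{theorem}

The reason is that variables which change often do so at nearly the same rate as the variables they support. In a long plan, there is then a point at which we can delete the next two changes of every variable in a suitable group. The problem nevertheless remains hard:

\begin{theorem}\label{thm:np}
Plan existence is NP-complete for PUB instances with at most one prevail condition per action.
\end{theorem}

Thus PUB plan existence with at most $k$ prevail conditions per action is polynomial for $k=0$, NP-complete for $k=1$, and PSPACE-complete for every $k\ge 2$.

\section{Discussion}

There has been much work on the hardness of planning with unary actions. Bylander \cite{Byl94} proves PSPACE-completeness with unboundedly many preconditions, and Jonsson, Jonsson, and L\"o\"ow \cite{JJL14} reduce their number to two. These results allow several achievers per literal. For post-unique domains, (BN95) exhibits exponentially long shortest plans, but long plans do not by themselves make plan existence hard. B\"ackstr\"om et al.\ \cite{BJOS15} show that post-unique planning is fixed-parameter tractable in the plan length. Corollary \ref{cor:six} shows that this advantage does not carry over to the unparameterized problems.

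From (BDL23) we take the terminology of agent actions and reactions, and the form of the two kinds of constraint under which strategies can be refined. That work is set in the situation calculus and does not address restricted planning classes. Its theorems are not used in our proofs. Simulations in which errors can only lose resources are also familiar from lower bounds for lossy counter machines and reset nets \cite{Sch10}. The ordering problem behind Theorem \ref{thm:np} is a variant of polygraph acyclicity \cite{Pap79}.

Our construction has a cyclic causal graph, and it would be interesting to know whether post-unique planning stays PSPACE-hard with an acyclic one. We have not tried to optimize the exponent in Theorem \ref{thm:short}. Its proof relies on each literal having only one supporting literal, so the conjecture of \cite{EFGJN26} for domains with several achievers remains open.

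\begin{thebibliography}{99}

\bibitem{BJOS15} C.~B\"ackstr\"om, P.~Jonsson, S.~Ordyniak, and S.~Szeider. A complete parameterized complexity analysis of bounded planning. \emph{J. Comput. Syst. Sci.}, 81(7), 2015.

\bibitem{BK91} C.~B\"ackstr\"om and I.~Klein. Planning in polynomial time: the SAS-PUBS class. \emph{Computational Intelligence}, 7(3), 1991.

\bibitem{BN95} C.~B\"ackstr\"om and B.~Nebel. Complexity results for SAS$^+$ planning. \emph{Computational Intelligence}, 11(4), 1995.

\bibitem{BDL23} B.~Banihashemi, G.~De Giacomo, and Y.~Lesp\'erance. Abstraction of nondeterministic situation calculus action theories. In \emph{IJCAI}, 2023. Extended version: arXiv:2305.14222.

\bibitem{Byl94} T.~Bylander. The computational complexity of propositional STRIPS planning. \emph{Artif. Intell.}, 69(1--2), 1994.

\bibitem{CKS81} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28(1), 1981.

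\bibitem{CPRT03} A.~Cimatti, M.~Pistore, M.~Roveri, and P.~Traverso. Weak, strong, and strong cyclic planning via symbolic model checking. \emph{Artif. Intell.}, 147(1--2), 2003.

\bibitem{EFGJN26} S.~Edelkamp, J.~Fink, P.~Gregor, A.~Jonsson, and B.~Nebel. Intermediate results on the complexity of STRIPS$^1_1$. arXiv:2602.08708, 2026.

\bibitem{Gol77} L.~M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News}, 9(2), 1977.

\bibitem{GMST16} E.~Goles, P.~Montealegre, V.~Salo, and I.~T\"orm\"a. PSPACE-completeness of majority automata networks. \emph{Theor. Comput. Sci.}, 609, 2016.

\bibitem{JJL14} A.~Jonsson, P.~Jonsson, and T.~L\"o\"ow. Limitations of acyclic causal graphs for planning. \emph{Artif. Intell.}, 210, 2014.

\bibitem{JB98} P.~Jonsson and C.~B\"ackstr\"om. State-variable planning under structural restrictions: algorithms and complexity. \emph{Artif. Intell.}, 100(1--2), 1998.

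\bibitem{KLL82} R.~H. Krambeck, C.~M. Lee, and H.-F.~S. Law. High-speed compact circuits with CMOS. \emph{IEEE J. Solid-State Circuits}, 17(3), 1982.

\bibitem{Pap79} C.~H. Papadimitriou. The serializability of concurrent database updates. \emph{J. ACM}, 26(4), 1979.

\bibitem{Rin04} J.~Rintanen. Complexity of planning with partial observability. In \emph{ICAPS}, 2004.

\bibitem{Sch10} Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. In \emph{MFCS}, 2010.

\end{thebibliography}

\appendix

\section{Proofs}

\paragraph{Lemma \ref{lem:net}}
Winning closed networks is PSPACE-hard, and every language in EXPTIME reduces to distinguishing networks that the agent wins from those that the environment wins outright.

\begin{proof}
We begin with (ii). Every language in EXPTIME is accepted by an alternating machine in polynomial space \cite{CKS81}. By the usual normalizations, we may assume that all branches halt, that each step has two choices, and that existential and universal steps alternate, starting with an existential one. Given a word, encode configurations by polynomially many bits, one of which is true exactly in accepting halting configurations. Construct a circuit $\Phi$, with binary AND and OR gates and NOT gates, that maps a configuration and bits $c,e$ to the result of making existential choice $c$ and then universal choice $e$. Halting configurations are left unchanged.

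Replace each wire $w$ by two \emph{rails}, carrying $w$ and $\neg w$. Negation then swaps rails, and by De Morgan's laws all remaining gates are AND and OR gates. Add copy gates so that each gate reads only the preceding level and all outputs are on the last level.

The network has layers $0,\dots,d-1$. Layer 0 consists of the rails of the configuration. Let $u,\bar u$ be the rails of its first bit. Layer 1 has a copy of each node of layer 0. For each $j\in I$, it also has a node with the two sets $\{j,u\}$ and $\{j,\bar u\}$. These four nodes serve as the rails of $c$ and $e$. The levels of the monotone circuit follow, with the output level identified with layer 0. AND, OR, and copy gates all have the form required of a node. Let $X_0$ encode the initial configuration in layer 0, and let $g$ be the positive rail of the accepting bit in that layer.

Each set $A_i$ or $B_i$ contains a node of the cyclically preceding layer, and no node of another layer. By induction, the state after $t$ steps is included in layer $t\bmod d$. Hence every $d$ steps apply $\Phi$ once, using the bits $c,e$ of the first of these steps and ignoring the other choices. So $g$ becomes true exactly when an accepting configuration is reached. If the machine accepts, the agent wins by following the existential player's strategy. Otherwise, the environment can force a rejecting halting configuration, before and after which $g$ is never true.

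For (i), start from a deterministic polynomial-space machine, let $\Phi$ perform one step, and omit the inputs.
\end{proof}

\paragraph{Theorem \ref{thm:transfer}}
Under Constraints \ref{c:proper} and \ref{c:exec}, $L$ has a strong plan if and only if the agent wins $H$, and it has no strong cyclic plan if the environment wins outright.

\begin{proof}
Suppose that the agent wins $H$. At the start of each round, take the bit $c$ prescribed by its strategy and follow the policy of Constraint \ref{c:exec}(a). The states $s_0,s_1,\dots$ between rounds are in $\Rdy$, and $m(s_0),m(s_1),\dots$ is a play of that strategy. Some $m(s_t)$ therefore contains $g$, and $s_t$ is a goal state by Constraint \ref{c:exec}(b).

Suppose that the agent does not win. Since finite reachability games are determined, the environment has a strategy $\tau$ that keeps $g$ false. Fix any policy for $L$. We build a maximal execution of it, together with a play $X_0,X_1,\dots$ of $\tau$. We maintain that the state $s_t$ after $t$ rounds is in $\Lck$ and that $m(s_t)\subseteq X_t$, which holds for $t=0$. When the nondeterministic step of the next round occurs, let $c$ be the value of $p$ and select the outcome $e$ with which $\tau$ answers $c$. Put $X_{t+1}=f(X_t,c,e)$. If the round is completed, then Constraint \ref{c:proper}(b) and monotonicity give $s_{t+1}\in\Lck$ and
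\[
m(s_{t+1})\subseteq f(m(s_t),c,e)\subseteq X_{t+1}.
\]
No $X_t$ contains $g$, so by Constraint \ref{c:proper}(c) the execution never reaches the goal. Thus the policy is not a strong plan.

Finally, suppose that $\tau$ wins outright, and consider the same execution. If it completes infinitely many rounds, then it reaches some $s_t$ such that no state containing $g$ is reachable from $X_t$. The displayed inclusion holds for arbitrary choices, so no continuation from $s_t$ reaches the goal. If it completes only finitely many rounds, then it has finitely many nondeterministic steps by Constraint \ref{c:proper}(a). A prefix containing all of them has a unique maximal continuation under the policy, and this does not reach the goal. In both cases, the policy is not a strong cyclic plan.
\end{proof}

\paragraph{Proposition \ref{prop:prog}}
The lossless run of $\delta_H$ from a charged state computes $f(X,c,e)$ and ends charged, and every lossy run computes a subset of $f(X,c,e)$.

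\begin{proof}
(1.) If there are inputs, then after \ins{toss} the true input registers are exactly $x_{\alpha_c}$ and $x_{\beta_e}$. They keep these values through line 3. After the second \ins{choose}, the loads make $x_{\alpha_{1-c}}$ and $x_{\beta_{1-e}}$ true as well, and all four stay true until the end. No register has a source in its own bank, so the order within a line is irrelevant. Each row of Table \ref{tab:prog} now follows from the preceding one. In particular, line 2 gives bank $y$ the content $\hat A\cap N$, and line 6 gives it $\hat A\cup(N\cap\hat B)=F$.

(2.) Compare the given run with the run of (1.) for the same $X,c,e$. We claim that after each instruction, every register true in the given run is true in the latter. This holds at the start, since the latter starts charged. It is preserved by losses, \ins{clear}, \ins{choose}, and \ins{toss}. It is also preserved by each \ins{load} that does not read $p$, since conjunction and disjunction are monotone. The first loads of $x_{\alpha_0}$ and $x_{\alpha_1}$ read the same value of $p$ in both runs. Their second loads leave them true in the run of (1.). This proves the claim, and the result follows.
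\end{proof}

\paragraph{Proposition \ref{prop:block}}
From a locked state, each block executes its instruction with possible losses and ends locked. From an armed state, it can be executed without loss so as to end armed.

\begin{proof}
(1.) Let $v$ be an opened variable that $t$ does not open, and let $\ell_j$ be its lock. This bit belongs to another instruction, so it cannot be set before block $t$ is complete. Hence $h_{v,j}$ stays false, and by induction so do $h_{v,j+1},\dots,h_{v,d}$. Thus $v$ cannot be set, nor reset if $v=p$. The lock of $v$ at $t+1$ is again $\ell_j$, so the locking condition for $v$ holds at the end of the block.

Now suppose that $t$ opens $v$. Its lock at $t+1$ is $q_{t'}$, say $q_{t'}=\ell_j$. This bit is false at the first tick of the block. It cannot be set in the rest of the block, even if $t'=t$, because the clock is no longer at the start of any block. The helper $h_{v,j}$ is tested later, and stays false from then on since its guard contains $\ell_j$. In the same way, each of $h_{v,j+1},\dots,h_{v,d}$ stays false from its test on, since its predecessor does. So the final state is locked at $t+1$.

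It remains to check the effect of the instruction. We have shown that registers not opened by $t$ can only become false. For \ins{clear} $r$, the test ensures that $r$ is false. For \ins{toss}, outcome $e$ makes $x_{\beta_{1-e}}$ false. For \ins{choose}, any value of $p$ is allowed. For \ins{load} $r$, suppose that $r$ is set during the block. Sources come after permission bits in the list for $r$, so the last helper of $r$ and all its helpers that read a source are false in $s$. Going backwards along the chain, each of them must have been set during the block. Hence every source of $r$ was true at some point in the block. A source is a register other than $r$ or a literal of $p$, so it cannot have become true in the block. Thus all sources were true in $s$, as required.

(2.) For \ins{clear} $r$, reset $r$ if it is true, and tick. For \ins{toss}, just tick. If $t$ opens $v$, first set $q_t$, after which all permission bits of $v$ are true. If all sources of $v$ hold, set its false helpers in order, and then make $v$ true if it is a register, or give it the desired value if it is $p$. In either case, reset $q_{t'}$ and all true helpers of $v$, and perform the ticks. The only false permission bit of $v$ is now $q_{t'}$, and those of other variables are unchanged. So the state is armed at $t+1$.
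\end{proof}

\paragraph{Theorem \ref{thm:refine}}
$L_H$ is computable in polynomial time and satisfies Constraints \ref{c:proper} and \ref{c:exec}.

\begin{proof}
There are $O(|N|)$ instructions, and each variable is opened at most three times. So the number of variables and actions is $O(\sum_{i\in N}(|A_i|+|B_i|))$.

A round from a state in $\Lck$ performs every tick once, in order, and an execution without $\eend$ performs each tick at most once. This gives Constraint \ref{c:proper}(a). Applying Proposition \ref{prop:block}(1) to successive blocks shows that a round ends in $\Lck$ and induces a lossy run of $\delta_H$. The value of $p$ at \ins{toss} is the one given by the first \ins{choose}. So Proposition \ref{prop:prog}(2) gives (b). An execution without $\eend$ that ends with the clock at all zeros contains no tick. The first instruction does not open $x_g$, so such an execution does not set $x_g$, which gives (c).

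Constraint \ref{c:exec}(a) follows by carrying out the run of Proposition \ref{prop:prog}(1) block by block, using Proposition \ref{prop:block}(2). The other parts of Constraint \ref{c:exec} hold by the choice of the initial state and goal.
\end{proof}

\paragraph{Theorem \ref{thm:main} and Corollary \ref{cor:six}}
Both plan existence problems are PSPACE-complete for PUB, even with two prevail conditions and a complete goal state, and also for P, PU, PB, PS, and PBS.

\begin{proof}
Membership was recalled in Section \ref{sec:prelim}. Let $H$ be closed. By Theorems \ref{thm:transfer} and \ref{thm:refine}, the PUB instance $L_H$ has a plan if and only if the agent wins $H$, which is PSPACE-hard to decide by Lemma \ref{lem:net}(i). Every variable of $L_H$ outside the clock can be reset with an empty guard. So solvability is unchanged if the goal requires all variables except $x_g$ to be false. For bounded plan existence, use the bound $2^n$, where $n$ is the number of variables, since a shortest plan repeats no state.

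For PBS, add a variable $\bar v$ for each variable $v$, with the opposite initial and goal values. Extend the action that sets $v$ with precondition $\bar v$ and effect $\neg\bar v$, and the action that resets $v$ with precondition $\neg\bar v$ and effect $\bar v$. Replace each prevail condition $\neg v$ by $\bar v$. In every reachable state, $\bar v$ is the complement of $v$, so the plans are the same. Each literal still has at most one achiever, and all prevail conditions are positive. Thus the instance is in PBS. Each of P, PU, PB, and PS contains PUB or PBS.
\end{proof}

\paragraph{Theorem \ref{thm:fond}}
Strong and strong cyclic plan existence are EXPTIME-complete for binary post-unique instances of the stated form.

\begin{proof}
Membership was recalled in Section \ref{sec:prelim}. Given a word, let $H$ be the network of Lemma \ref{lem:net}(ii). The instance $L_H$ has the stated form, and Theorems \ref{thm:transfer} and \ref{thm:refine} apply to it. If the word is in the language, then $L_H$ has a strong plan, which is also strong cyclic. Otherwise, it has no strong cyclic plan, and hence no strong plan.
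\end{proof}

\paragraph{Pulses.}
For the next two results, fix a shortest plan for a PUB instance with $n$ variables and at most one prevail condition per action. Each step \emph{flips} one variable. A \emph{pulse} of a literal $a$ is a pair of consecutive flips of its variable, the first of which achieves $a$. These two steps are its \emph{endpoints}. A step \emph{uses} the pulse if it lies between them and has prevail condition $a$.

\begin{lemma}\label{lem:pulse}
There is no nonempty set $Q$ of pulses on distinct variables such that every step that uses a pulse in $Q$ is an endpoint of a pulse in $Q$. Consequently, every pulse is used, and at most $n$ pulses are used more than once.
\end{lemma}

\begin{proof}
Given such a set, delete all its endpoints from the plan. The value of a variable changes only inside its deleted pulse, where a literal $a$ is replaced by $\neg a$. No remaining step inside that pulse flips this variable or has prevail condition $a$. So the result is a shorter plan with the same final state, a contradiction.

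Taking $Q$ to be a singleton shows that every pulse is used. A plan of length $T$ has at least $T-n$ pulses, and each step uses at most one. Hence at most $n$ pulses are used more than once.
\end{proof}

\paragraph{Theorem \ref{thm:short}}
The plan has length at most $30n^3$.

\begin{proof}
Consider the graph on the $2n$ literals with an arc from $a$ to $b$ when the guard of $b$ is $\{a\}$. We then call $b$ a \emph{child} of $a$. By post-uniqueness, all in-degrees are at most one. Call a literal \emph{cyclic} if it lies on a cycle. Each weakly connected component has at most one cycle, which has length at least two. A cyclic literal has exactly one cyclic child. A noncyclic literal is the root of a tree of descendants, all of them noncyclic.

A \emph{window} is a contiguous part of the plan. Let $\#_W(a)$ be the number of steps in window $W$ that achieve $a$, and write $\#(a)$ when $W$ is the whole plan. We show that $\#(a)\le 15n^2$ for every literal $a$, which suffices.

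\emph{Comparing frequencies.} At least $\#_W(a)-1$ pulses of $a$ lie within $W$, and each is used by a step that achieves a child of $a$. Hence
\begin{equation}\label{eq:child}
\#_W(a)\le 1+\sum_{b \text{ child of } a}\#_W(b).
\end{equation}
By induction, if $a$ is noncyclic, then $\#_W(a)$ is at most the size of its tree, and so at most $2n$. If $a$ and $a'$ lie on the cycle of a component $K$, then applying (\ref{eq:child}) along the cycle from $a$ to $a'$ gives $\#_W(a)\le\#_W(a')+|K|$. Also, $\#_W(a)\le\#_W(\neg a)+1$ for every $a$.

Say that two cycles are \emph{linked} if they contain complementary literals. A \emph{group} is the set of literals on a maximal family of cycles connected by links. Any two literals of a group are joined by a sequence of at most $n$ distinct linked cycles, whose components have total size at most $2n$. Therefore
\begin{equation}\label{eq:group}
\#_W(a)\le\#_W(a')+3n \qquad\text{for all $a,a'$ in the same group.}
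\end{equation}
If a group contains a literal whose complement is noncyclic, then all its literals satisfy $\#(a)\le 5n+1\le 15n^2$. It remains to consider a group that consists of both literals of each variable in some set $V$.

\emph{Exceptional flips.} Call a flip of a variable in $V$ \emph{exceptional} if
\begin{enumerate}
\item[(i)] it is the last flip of that variable, or
\item[(ii)] it starts a pulse that is used more than once, or
\item[(iii)] it starts a pulse that is used by a step achieving a noncyclic literal.
\end{enumerate}
There are at most $n$ flips of type (i), and at most $n$ of type (ii) by Lemma \ref{lem:pulse}. The noncyclic children of cyclic literals have disjoint trees, so they are achieved at most $2n$ times in total. Thus there are at most $4n$ exceptional flips.

We claim that for every step $t$, some $v\in V$ either has no flip from $t$ on, or its first flip from $t$ on is exceptional. Suppose not. Then the first two flips of each $v\in V$ from $t$ on form a pulse. Let $Q$ be the set of these pulses, and consider one of them, of a literal $a$. It is used by exactly one step, which achieves the cyclic child $b$ of $a$. The variable of $b$ is in $V$. The literal $a$ is false from just before step $t$ until this pulse starts. As the only action achieving $b$ requires $a$, an earlier achievement of $b$ from $t$ on would use the same pulse, which is impossible. So the step is the first achievement of $b$ from $t$ on. It is therefore one of the first two flips of its variable from $t$ on, i.e., an endpoint of a pulse in $Q$. This contradicts Lemma \ref{lem:pulse}, and proves the claim.

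\emph{Covering the plan.} For each exceptional flip of a variable $v$, take the window that ends with this flip and starts just after the previous flip of $v$, or at the start of the plan if there is none. For each $v\in V$, also take the window after its last flip, or the whole plan if it never flips. By the claim, these at most $5n$ windows cover the plan. In each of them, some $v\in V$ flips at most once, so one of its two literals is not achieved. By (\ref{eq:group}), every literal $a$ of the group is achieved at most $3n$ times in each window. Hence $\#(a)\le 15n^2$.
\end{proof}

\paragraph{Theorem \ref{thm:np}}
PUB plan existence with at most one prevail condition per action is NP-complete.

\begin{proof}
Membership follows from Theorem \ref{thm:short}. For hardness, we reduce from 3SAT. All variables of the instance are initially false.

For literals $\lambda,\mu$, the gadget $G(\lambda,\mu)$ has two new variables $y,w$ and three actions. The guard of $y$ is $\{\lambda\}$, that of $\neg y$ is $\{\mu\}$, and that of $w$ is $\{y\}$. Its goal is $w\land\neg y$. So every plan sets $y$ while $\lambda$ holds, and later resets it while $\mu$ holds.

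For each occurrence $o$ of a literal in a clause, we introduce three \emph{markers} $l_o,r_o,z_o$. These variables can be set but not reset, and are true in the goal. We write $u<v$ if marker $u$ is set before marker $v$. The gadget $G(u,\neg v)$ enforces $u<v$. Conversely, if $u<v$, its three actions can be performed right after $u$ is set. We use such gadgets to enforce:
\begin{enumerate}
\item $l_o<r_o$ for every occurrence $o$;
\item $l_{o_1}<z_{o_2}$, $l_{o_2}<z_{o_3}$, and $l_{o_3}<z_{o_1}$ for every clause with occurrences $o_1,o_2,o_3$;
\item $z_o<r_{o'}$ for every ordered pair $o,o'$ of occurrences of complementary literals.
\end{enumerate}
For each $o$, we also add the gadget $G(\neg l_o,r_o)$, with variables $y_o,w_o$. The guard of $z_o$ is $\{\neg y_o\}$, and those of $l_o$ and $r_o$ are empty. The instance has polynomial size and the required form.

Suppose that there is a plan. It sets $y_o$ before $l_o$, and cannot reset $y_o$ before setting $r_o$. So either $z_o<l_o$, in which case we call $o$ \emph{early}, or $r_o<z_o$, in which case we call it \emph{late}. If all occurrences in a clause were early, then (2) would give
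\[
z_{o_1}<l_{o_1}<z_{o_2}<l_{o_2}<z_{o_3}<l_{o_3}<z_{o_1}.
\]
If complementary occurrences $o,o'$ were both late, then (3) would give $r_o<z_o<r_{o'}<z_{o'}<r_o$. Both are impossible. So the literals with a late occurrence are consistent and meet every clause, and the formula is satisfiable.

Conversely, take a satisfying assignment. Call an occurrence late if its literal is true, and early otherwise. Set the markers in four stages:
\begin{itemize}
\item all $l_o$, and the $z_o$ of early occurrences;
\item the $r_o$ of late occurrences;
\item the $z_o$ of late occurrences;
\item the $r_o$ of early occurrences.
\end{itemize}
Within the first stage, we must respect (2) and have $z_o<l_o$ for each early $o$. For each clause, these requirements form a proper part of the displayed cycle, since the clause has a late occurrence. So they can be met. Requirement (1) and the rest of (2) follow from the order of the stages. So does (3), since $o'$ is early whenever $o$ is late.

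Now set $y_o$ and $w_o$ just before $l_o$, and reset $y_o$ just after $r_o$. Then $y_o$ is false when $z_o$ is set. Performing the actions of each gadget $G(u,\neg v)$ just after $u$ is set completes the plan.
\end{proof}

\end{document}
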